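\documentclass[11pt,twoside,reqno,centertags]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{On the well-posedness of the linear mountain wave problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 86A10, 35J05, 34B20}
\maketitle

\begin{quote}
\footnotesize
{\bf Abstract.}
Steady linear mountain waves solve a Dirichlet problem for $\Delta w+F(z)w=0$ in the upper half-plane. For Scorer parameters $F$ that converge rapidly to a positive constant, Constantin and Weber constructed a solution and studied its monotonicity far upstream, which is Lyra's criterion. We prove that, for the boundary data generated by a mountain, the problem is well-posed for every bounded measurable $F$: exactly one polynomially bounded solution is free of upstream waves, and it obeys a stability estimate with an absolute constant. Under a mild condition on the mountain, this solution and all its horizontal derivatives are strictly monotone far upstream, at every altitude. We show that a quantitative form of this property, imposed at one low altitude, determines the solution, whereas monotonicity far upstream alone does not. The known results for general integrable data are extended as well.
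\end{quote}

\section{Introduction}

When a stably stratified wind crosses a long ridge, the lifted air oscillates about its level of equilibrium and a stationary wave pattern forms. Part of the wave energy escapes upwards in vertically propagating waves, and part may be ducted along the ground in trapped lee waves. The balance between the two is set by the profiles of wind and temperature, which enter the linear theory through one function of altitude, the Scorer parameter $F$ \cite{Scorer49,Smith79}. This function need not be smooth, nor does it have to settle at a positive value aloft. It jumps in Scorer's two-layer atmosphere, and it tends to zero if the wind increases linearly with height.

The vertical velocity $w$ satisfies a Helmholtz equation with potential $F$, and its boundary values do not determine it. One has to add the information that waves are found in the lee of the ridge and not in front of it. For constant $F$, Lyra \cite{Lyra43} chose a Green's function by asking for cancellation of waves and for monotonicity on the windward side. Also for constant $F$, Miles and Huppert \cite{Miles68,MilesHuppert69} worked with the requirement that the upstream disturbance decay faster than a cylindrical wave. For variable $F$, uniqueness theorems are known in acoustics and optics \cite{BonnetEtAl09,Ciraolo09}, but they concern outgoing waves and select a different solution. There are also Rellich-type theorems for square integrable solutions in stratified media; see \cite{AlHumaikaniEtAl25}. Mountain waves, however, are in general not square integrable.

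The work closest to ours, and our starting point, is that of Constantin and Weber \cite{CW}. They assume that, for some $F_0>0$, the functions $F'$ and $(1+z)(F-F_0)$ are integrable. Their main result \cite[Thm.~5]{CW} provides a solution for continuous integrable boundary data $f$, together with a bound in the supremum norm. If moreover $F-F_0$ has four moments, and $f$ has three moments and vanishes far upstream, it gives two terms of the upstream expansion of $w_x$. When these terms do not vanish identically, monotonicity far upstream follows at all but countably many altitudes. No uniqueness theorem is proved in \cite{CW}, and we know of none for the mountain wave problem in a half-plane with a general Scorer parameter.

This paper has three aims, and the results are collected in Theorem~\ref{thm:main}. First, we remove all assumptions on the smoothness of $F$ and on its behavior aloft. For every $F\in L^\infty$ and for the data $f=h'$ generated by a mountain profile $h$, we construct a solution with
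\[\|w\|_{L^\infty}\le\|h'\|_{L^\infty}+11\,\|F\|_{L^\infty}\|h\|_{L^1},\]
and we prove that it is the only polynomially bounded solution without upstream waves. Second, we determine in which sense Lyra's criterion is a radiation condition. Again for every bounded $F$, and for instance for every compactly supported mountain, the derivatives $\partial_x^nw(x,z)$, $n\ge1$, have a common strict sign for $x\le-C(z)n$, at every altitude $z$. This property at a single low altitude characterizes $w$. Uniqueness is lost if $n$ is replaced by $n^\gamma$ with any $\gamma>1$; in particular, the upstream behavior established in \cite{CW} is shared by infinitely many bounded solutions. Third, for general integrable data we obtain the existence and stability results of \cite{CW} without any moment of $F-F_0$. We obtain their upstream expansion with half a moment in place of four, and with no condition on the support of $f$.

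The solution formula is that of \cite{CW}, differentiated once when $f=h'$. The estimates are different, since scattering theory is not available for a general bounded $F$. We rely on a comparison with a coercive problem and on the positivity of the spectral measure. For uniqueness we use the finite propagation speed technique of Cheeger, Gromov and Taylor \cite{CGT82} and Bernstein's estimate for absolutely monotone functions \cite[Ch.~IV]{Widder41}.

Section~\ref{sec:Scorer} states the problem and the assumptions. In Section~\ref{sec:derivation} we formulate two radiation conditions and recall the transform method. Section~\ref{sec:examples} contains examples, several of which show that our hypotheses cannot simply be dropped. The main theorem is stated and proved in Section~\ref{sec:rigorous}, with the spectral estimates deferred to Appendix~\ref{appx:proof}.

\section{The Scorer equation}\label{sec:Scorer}

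Let $\R^2_+\coloneqq\{(x,z)\in\R^2:z>0\}$, with the wind coming from $x=-\infty$. Linearizing the steady equations of inviscid, adiabatic, compressible flow about a horizontal wind $u_0(z)$ and applying a Liouville transformation leads to \cite[Secs.~2--3]{CW}
\begin{subequations}\label{eq:BVP}
\begin{align}
\Delta w+F(z)w&=0&&\text{in }\R^2_+,\label{eq:PDE}\\
w&=f&&\text{on }\partial\R^2_+.\label{eq:BC}
\end{align}
\end{subequations}
Here $w$ is a weighted vertical velocity. The kinematic boundary condition gives $f=h'$, where $h$ is the mountain profile multiplied by $u_0(0)$. In the Boussinesq approximation $F=N^2/u_0^2-u_0''/u_0$, with $N$ the buoyancy frequency. The functions $F$, $f$ and $w$ are real.

Our standing assumption is
\[F\in L^\infty((0,\infty)).\]
It excludes critical levels, where $u_0$ vanishes, and places no other restriction on the shape of $F$. For data that are not derivatives of integrable functions we shall ask in addition that
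\begin{equation}\label{ass:B}\tag{B}
F=F_1+F_2,\qquad F_1,\,F_2'\in L^1((0,\infty)),\qquad F_0\coloneqq\lim_{z\to\infty}F_2(z)>0,
\end{equation}
with $F_2$ absolutely continuous. For comparison, the standing assumption of \cite{CW} is that, for some $F_0>0$,
\begin{equation}\label{ass:A}\tag{A}
F-F_0\in L^1,\qquad F'\in L^1,\qquad z(F-F_0)\in L^1.
\end{equation}
It implies that $F$ is bounded, and its first condition alone implies \eqref{ass:B}.

By a \emph{solution} of \eqref{eq:BVP} we mean a function $w\in C(\overline{\R^2_+})\cap H^2_{\mathrm{loc}}(\R^2_+)$ that satisfies \eqref{eq:PDE} almost everywhere and \eqref{eq:BC} everywhere. We call it \emph{tempered} if $|w|$ is bounded by a polynomial. Two standard facts will be used. Since $F$ does not depend on $x$, all derivatives $\partial_x^nw$ solve \eqref{eq:PDE} and are continuous in $\R^2_+$. And if $u$ is a solution with zero boundary values, then its odd extension solves $\Delta u+F(|z|)u=0$ in $\R^2$ (subtract an odd Newtonian potential and use Schwarz reflection). This extension lies in $W^{2,p}_{\mathrm{loc}}(\R^2)$ for all $p<\infty$, and
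\begin{equation}\label{eq:interior}
|u(X)|+|\nabla u(X)|\le c\|u\|_{L^2(B_1(X))},\qquad X\in\R^2.
\end{equation}
The letter $c$ denotes positive constants whose value is immaterial, and $\hat\alpha(\xi)=\int_\R e^{-ix\xi}\alpha(x)\,\dd x$.

\section{Formal derivation of the solution formulas}\label{sec:derivation}

\subsection{Two radiation conditions}
Consider a region of diameter comparable to $R$ at distance $R$ from the mountain. A cylindrical wave has amplitude of order $R^{-1/2}$ there, while a trapped wave has amplitude of order one in a layer of fixed depth. In both cases the integral of $w^2$ over the region is of order $R$. We therefore express the absence of upstream waves by
\begin{equation}\label{cond:R}\tag{R}
\lim_{R\to\infty}\frac1R\int_{-2R}^{-R}\int_0^{MR}w(x,z)^2\,\dd z\,\dd x=0\qquad\text{for every }M>0.
\end{equation}
This is an averaged version, in the manner of Agmon and H\"ormander \cite{AgmonHormander76}, of the classical condition that $w=o((x^2+z^2)^{-1/4})$ upstream \cite{Miles68}. Nothing is required above or behind the mountain.

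The second condition is a quantitative form of Lyra's criterion. We say that $w$ satisfies \eqref{cond:L} at the altitude $z>0$ if $w(x,z)\to0$ as $x\to-\infty$ and there are $s\in\{\pm1\}$ and $C>0$ such that
\begin{equation}\label{cond:L}\tag{L}
s\,\partial_x^nw(x,z)\ge0\qquad\text{for all }n\ge1\text{ and }x\le-Cn.
\end{equation}
The inequality for $n=1$ is the monotonicity considered in \cite[Thm.~5]{CW}.

\subsection{The transform method}
We follow \cite[Sec.~4.2]{CW}, except that our spectral parameter is theirs minus $F_0$. The operator
\[L\coloneqq-\frac{\dd^2}{\dd z^2}-F,\qquad D(L)\coloneqq H^2((0,\infty))\cap H^1_0((0,\infty)),\]
is self-adjoint in $L^2((0,\infty))$. Let $v(z,\lambda)$, an entire function of $\lambda$, solve
\[v''+(F+\lambda)v=0,\qquad v(0)=0,\quad v'(0)=1.\]
By Weyl--Titchmarsh theory \cite[Sec.~9.3]{Teschl14} there is a positive, locally finite measure $\eta$ such that
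\[(\U\phi)(\lambda)=\int_0^\infty\phi(z)v(z,\lambda)\,\dd z,\qquad(\U^{-1}a)(z)=\int_\R a(\lambda)v(z,\lambda)\,\dd\eta(\lambda)\]
define a unitary map $\U\colon L^2((0,\infty))\to L^2(\eta)$ and its inverse, and $\U$ turns $L$ into multiplication by $\lambda$. The support of $\eta$ is the spectrum of $L$, which lies in $[-\|F\|_{L^\infty},\infty)$. In our generality $\eta$ may have atoms and a singular continuous part.

Formally, $W(x,\cdot)=\U w(x,\cdot)$ solves $W_{xx}-\lambda W=-f$. The fundamental solution that decays upstream and does not grow exponentially downstream is
\[k(x,\lambda)\coloneqq\begin{dcases}\frac{e^{-\sqrt\lambda|x|}}{2\sqrt\lambda},&\lambda>0,\\-1_{x>0}\frac{\sin(\sqrt{-\lambda}\,x)}{\sqrt{-\lambda}},&\lambda<0,\end{dcases}\]
with $k(x,0)\coloneqq-1_{x>0}\,x$; in all cases $k_{xx}-\lambda k=-\delta_0$. This leads to the formula of \cite{CW},
\begin{equation}\label{eq:K}
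w(\cdot,z)=K(\cdot,z)\ast f,\qquad K(x,z)\coloneqq\int_\R k(x,\lambda)v(z,\lambda)\,\dd\eta(\lambda).
\end{equation}
Because $k$ is singular at $\lambda=0$, this formula requires information on $\eta$ near that point. On the other hand, $|k_x|\le1$ for all $x\ne0$ and all $\lambda$. For $f=h'$ we therefore use
\begin{equation}\label{eq:G}
w(\cdot,z)=G(\cdot,z)\ast h,\qquad G(x,z)\coloneqq\int_\R k_x(x,\lambda)v(z,\lambda)\,\dd\eta(\lambda).
\end{equation}
Both spectral integrals are taken for $x\neq0$. If $F\equiv0$, then $K$ is the Poisson kernel
\[K_0(x,z)=\frac{z}{\pi(x^2+z^2)}=\frac1{2\pi}\int_\R e^{ix\xi-|\xi|z}\,\dd\xi,\]
and $G=\partial_xK_0$.

\section{Examples}\label{sec:examples}

\subsection{Constant Scorer parameter}\label{sec:const}
Let $F\equiv1$. The function $u=zJ_1(r)/r$, where $r^2=x^2+z^2$ and $J_1$ is the Bessel function, solves \eqref{eq:BVP} with $f=0$ and is $\mathcal O(r^{-1/2})$. Hence uniqueness fails if the expression in \eqref{cond:R} is only required to be bounded. It also fails if \eqref{cond:R} is imposed for just one $M$. Indeed, if $a\in C_c^\infty((0,\varepsilon))$ and $\varepsilon$ is small in terms of $M$, integration by parts shows that the solution
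\[\int_0^\varepsilon a(\xi)\cos(x\xi)\sin\bigl(z\sqrt{1-\xi^2}\bigr)\,\dd\xi\]
decays faster than any power in the region $z\le M|x|$.

Next, monotonicity requires some sign condition on the data. The function
\[\tilde f(\mu)=\mu^5(1+\mu)^{-8}\cos(\log\mu)\]
is holomorphic and $\mathcal O((1+|\mu|)^{-3})$ for $\Real\mu>0$, and it has five integrable derivatives on the imaginary axis. By the Paley--Wiener theorem it is the Laplace transform of a real continuous $f$ that vanishes for $x\le0$ and is $\mathcal O(x^{-5})$. For $F\equiv1$ we have $v\,\dd\eta=\pi^{-1}\sin(z\sqrt{1+\lambda})\,\dd\lambda$ on $(-1,\infty)$, so that \eqref{eq:K} gives, as $x\to-\infty$,
\begin{align*}
w_x(x,z)&=\frac1\pi\int_0^\infty\mu e^{\mu x}\tilde f(\mu)\sin\bigl(z\sqrt{1+\mu^2}\bigr)\,\dd\mu\\
&=\frac{\sin z}{\pi|x|^7}\Real\bigl(\Gamma(7+i)|x|^{-i}\bigr)+o(|x|^{-7}).
\end{align*}
If $\sin z\neq0$, this changes sign infinitely often.

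\subsection{Layered and sheared atmospheres}
In Scorer's model \cite{Scorer49}, $F$ takes one constant value below a given altitude and a smaller value $F_0>0$ above it. The jump violates \eqref{ass:A}, but \eqref{ass:B} holds and all parts of Theorem~\ref{thm:main} apply.

For constant $N$ and $u_0=\Lambda(z+d)$ with $\Lambda,d>0$, the Boussinesq formula gives $F=\mathrm{Ri}/(z+d)^2$, where $\mathrm{Ri}=N^2/\Lambda^2$ is the Richardson number. If $\mathrm{Ri}>1/4$, then $v(\cdot,0)$ has infinitely many zeros. There are then infinitely many trapped lee waves, and their eigenvalues accumulate at the singular point $\lambda=0$. Neither \eqref{ass:A} nor \eqref{ass:B} holds. For $f=h'$, Theorem~\ref{thm:main} nevertheless gives existence, stability, monotonicity and uniqueness.

\subsection{The von Neumann--Wigner potential}\label{sec:vNW}
Following \cite{vonNeumannWigner29}, put
\[\phi(z)=\frac{\sin z}{1+(2z-\sin2z)^2},\qquad F=-\frac{\phi''}{\phi}.\]
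Since $(2z-\sin2z)'=4\sin^2z$, the function $F$ is smooth and $F=1+\mathcal O(1/z)$. Moreover $\phi(0)=0$, $\phi'(0)=1$ and $\phi,\phi'=\mathcal O(z^{-2})$. Suppose that \eqref{eq:BVP} has a bounded solution, with $f\in L^1(\R)$. Mollifying in $x$ and integrating by parts in $z$, we find that the bounded function $W(x)=\int_0^\infty w(x,z)\phi(z)\,\dd z$ satisfies $W''=-f$. Both limits $W'(\pm\infty)$ exist and must vanish, so $\int_\R f\,\dd x=0$.

Thus there is no bounded solution at all for data with nonzero mean. In particular, the condition $F_1\in L^1$ in \eqref{ass:B} cannot be replaced by $F_1\in L^p$ for any $p>1$.

\section{Rigorous results}\label{sec:rigorous}

Replacing $F(z)$ by $\ell^2F(\ell z)$, $\ell>0$, replaces $K$ by $\ell K(\ell x,\ell z)$ and $G$ by $\ell^2G(\ell x,\ell z)$. Conditions \eqref{ass:B}, \eqref{cond:R}, \eqref{cond:L} and all assertions of Theorem~\ref{thm:main} are invariant under this change of scale. In the lemmas and in all proofs we therefore assume
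\begin{equation}\label{eq:normalization}
\|F\|_{L^\infty}\le1,\qquad\text{so that}\qquad\supp\eta\subset[-1,\infty).
\end{equation}

The first lemma contains what we need to know about $\eta$. Part \ref{spec_c} is essentially due to Weidmann \cite{Weidmann67}. A proof of all parts is given in Appendix~\ref{appx:proof}.

\begin{lemma}\label{lem:spectral}
Assume \eqref{eq:normalization}.
\begin{enumerate}[label=(\alph*)]
\item\label{spec_a} For $t\ge1$ and $z\ge0$,
\[\eta([-1,t])\le4\sqrt2\,t^{3/2},\qquad\int_{[-1,t]}|v(z,\lambda)|\,\dd\eta(\lambda)\le4t.\]
\item\label{spec_b} The support of $\eta$ has an accumulation point in $(0,\infty)$.
\item\label{spec_c} Under \eqref{ass:B} there is $\delta\in(0,1)$ such that $v$ is bounded on $[0,\infty)\times[-\delta,\delta]$ and $\dd\eta=\sigma\,\dd\lambda$ on $[-\delta,\delta]$, with $\sigma$ continuous and positive.
\item\label{spec_d} If in addition $z^{1/2}(F-F_0)\in L^1$, then $\sigma(\lambda)=\sigma(0)+o(|\lambda|^{1/2})$ as $\lambda\to0$.
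\end{enumerate}
\end{lemma}

Let $p\ge0$ be a decreasing, integrable $C^1$ function on $[T,\infty)$, $T\ge1$. Writing $p(\lambda)=-\int_\lambda^\infty p'(t)\,\dd t$, we obtain from \ref{spec_a} that
\begin{equation}\label{eq:tail}
\int_{(T,\infty)}p(\lambda)|v(z,\lambda)|\,\dd\eta(\lambda)\le4Tp(T)+4\int_T^\infty p(t)\,\dd t.
\end{equation}
Hence the integral defining $G$ converges absolutely for $x\ne0$, uniformly in $z$, and may be differentiated in $x$. It is continuous on $\{x\ne0,\,z\ge0\}$ and vanishes for $z=0$. Under \eqref{ass:B} the same is true of $K$, by \ref{spec_c}, and $K_x=G$ for $x\neq0$.

\begin{lemma}\label{lem:kernel}
Assume \eqref{eq:normalization}.
\begin{enumerate}[label=(\alph*)]
\item We have $|G-\partial_xK_0|\le11$, and $G$ solves \eqref{eq:PDE} in the sense of distributions.
\item Under \eqref{ass:B}, $K-K_0$ extends to a bounded continuous function on $\overline{\R^2_+}$ that vanishes for $z=0$, and $K$ solves \eqref{eq:PDE} in the sense of distributions.
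\end{enumerate}
\end{lemma}

\begin{proof}
We compare with the Poisson kernel $P$ of the coercive operator $-\Delta+2-F$. For $\xi\in\R$ let $\psi(\cdot,\xi)$ be the square integrable solution of
\[\psi''=(\xi^2+2-F)\psi,\qquad\psi(0)=1.\]
As $1\le2-F\le3$, the maximum principle gives $e^{-z\sqrt{\xi^2+3}}\le\psi\le e^{-z\sqrt{\xi^2+1}}$. Therefore
\[0\le e^{-|\xi|z}-\psi(z,\xi)\le\min\left\{1,\frac{3z}{2|\xi|}e^{-|\xi|z}\right\}\le\min\{1,\xi^{-2}\}.\]
Put $P(x,z)\coloneqq\frac1{2\pi}\int_\R e^{ix\xi}\psi(z,\xi)\,\dd\xi$. Then $P-K_0$ is bounded and continuous on $\overline{\R^2_+}$, it vanishes for $z=0$, and
\begin{equation}\label{eq:Px}
|P_x-\partial_xK_0|\le\frac1{2\pi}\int_\R\frac{3z}2e^{-|\xi|z}\,\dd\xi=\frac3{2\pi}<1.
\end{equation}

Next we find the spectral representation of $P$. Integration by parts gives
\[\int_0^\infty\psi\,(L+2+\xi^2)\phi\,\dd z=\phi'(0),\qquad\phi\in D(L).\]
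If $\U\phi$ has compact support, differentiating the inversion formula gives
\begin{equation}\label{eq:trace}
\phi'(0)=\int_\R\U\phi\,\dd\eta.
\end{equation}
Comparing the two identities, we get $\U\psi(\cdot,\xi)=(\lambda+2+\xi^2)^{-1}$. In particular $(\lambda+2)^{-1}\in L^2(\eta)$, and \eqref{eq:trace} follows for all $\phi\in D(L)$. Now $(\lambda+2+\xi^2)^{-1}$ is the Fourier transform of $k(\cdot,\lambda+2)$. By Fubini's theorem, the pair $J=P$, $m(x,\lambda)=k(x,\lambda+2)$ thus satisfies
\begin{equation}\label{eq:multiplier}
\iint_{\R^2_+}J(x,z)\alpha(x)\beta(z)\,\dd x\,\dd z=\int_\R\left(\int_\R m(x,\lambda)\alpha(x)\,\dd x\right)\U\beta(\lambda)\,\dd\eta(\lambda)
\end{equation}
for all $\alpha\in C_c^\infty(\R)$ and all $\beta\in L^2$ with compact support in $(0,\infty)$. So does the pair of their $x$-derivatives. Taking $\alpha$ supported away from $0$ and using \eqref{eq:tail}, we conclude that
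\begin{equation}\label{eq:P}
P(x,z)=\int_\R k(x,\lambda+2)v(z,\lambda)\,\dd\eta(\lambda),\qquad x\ne0.
\end{equation}

Let $r(x,\lambda)\coloneqq k(x,\lambda)-k(x,\lambda+2)$, so that $G-P_x=\int r_xv\,\dd\eta$ and, under \eqref{ass:B}, $K-P=\int rv\,\dd\eta$. From the definition of $k$, the mean value theorem and $\sqrt{\lambda+2}-\sqrt\lambda\le\lambda^{-1/2}$ we have
\begin{equation}\label{eq:r}
\begin{aligned}
|r_x|&\le\tfrac32,&\quad|r|&\le|\lambda|^{-1/2}+\tfrac12&&\quad\text{for }|\lambda|\le1,\\
|r_x|&\le\tfrac12|x|\lambda^{-1/2}e^{-\sqrt\lambda|x|},&\quad|r|&\le\tfrac12\lambda^{-3/2}&&\quad\text{for }\lambda\ge1.
\end{aligned}
\end{equation}
Lemma~\ref{lem:spectral}\ref{spec_a} and \eqref{eq:tail} with $T=1$ yield
\[|G-P_x|\le6+(2|x|+4)e^{-|x|}\le10,\]
which together with \eqref{eq:Px} is the bound in (a). Under \eqref{ass:B}, Lemma~\ref{lem:spectral}\ref{spec_a}, \ref{spec_c} and \eqref{eq:tail} show that $\int|rv|\,\dd\eta$ is bounded. They also show that the contributions of $|\lambda|<1/T$ and of $\lambda>T$ tend to zero as $T\to\infty$, uniformly in $(x,z)$. Hence $K-P$ is bounded and continuous on $\overline{\R^2_+}$ and vanishes for $z=0$, and the same holds for $K-K_0$.

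By these bounds and Fubini's theorem, \eqref{eq:multiplier} holds for $(G-P_x,r_x)$, and hence for $(G,k_x)$. For $\beta\in C_c^\infty((0,\infty))$ we obtain, using $k_{xx}-\lambda k=-\delta_0$ and \eqref{eq:trace},
\[\iint_{\R^2_+}G\,(\alpha''\beta-\alpha L\beta)\,\dd x\,\dd z=\alpha'(0)\int_\R\U\beta\,\dd\eta=\alpha'(0)\beta'(0)=0.\]
The products $\alpha\beta$ span a dense set of test functions, so $G$ solves \eqref{eq:PDE}. For $K$ the same computation gives $-\alpha(0)\beta'(0)=0$.
\end{proof}

We turn to the homogeneous problem. The transform $\U$ cannot be applied to a function that is merely tempered, so we argue by duality.

\begin{lemma}\label{lem:homogeneous}
Assume \eqref{eq:normalization}. Let $u$ be a tempered solution of \eqref{eq:BVP} with $f=0$, and let $\hat u(\cdot,z)$ be its distributional Fourier transform in $x$.
\begin{enumerate}[label=(\alph*)]
\item\label{hom_a} For every $z>0$, $\supp\hat u(\cdot,z)\subset[-1,1]$.
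\item\label{hom_b} If $u$ satisfies \eqref{cond:R}, then $u\equiv0$.
\item\label{hom_c} If $u(\cdot,z_0)\equiv0$ for one $z_0\in(0,\pi)$, then $u\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\in C_c^\infty((0,d))$ for some $d>0$. Let $\alpha$ be a Schwartz function such that $\hat\alpha$ has compact support and vanishes on $[-2\varepsilon,2\varepsilon]$, where $0<\varepsilon<1/2$. We first solve $(\Delta+F)\Phi=\alpha\beta$ in such a way that all waves lie \emph{upstream}. Writing $\kappa=\sqrt{-\lambda}$ for $\lambda<0$, put
\[\varphi(x,\lambda)\coloneqq\begin{dcases}-\frac1{2\pi}\int_\R\frac{e^{ix\xi}\hat\alpha(\xi)}{\xi^2+\lambda}\,\dd\xi,&\lambda\ge-2\varepsilon^2,\\\int_x^\infty\frac{\sin(\kappa(x'-x))}\kappa\alpha(x')\,\dd x',&\lambda\le-\varepsilon^2.\end{dcases}\]
Both expressions solve $\varphi_{xx}-\lambda\varphi=\alpha$ and tend to zero as $x\to+\infty$, so they agree on the overlap. We split $\varphi=\varphi^{\mathrm d}+1_{x<0}\,\varphi^{\mathrm o}$ into a decaying and an oscillating part, where
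\[\varphi^{\mathrm o}(x,\lambda)\coloneqq\int_\R\frac{\sin(\kappa(x'-x))}\kappa\alpha(x')\,\dd x'=\frac{e^{-i\kappa x}\hat\alpha(-\kappa)-e^{i\kappa x}\hat\alpha(\kappa)}{2i\kappa}\]
for $\lambda<0$, and $\varphi^{\mathrm o}\coloneqq0$ for $\lambda\ge0$. Note that $\varphi^{\mathrm o}=0$ for $\lambda\ge-4\varepsilon^2$. For all $j,n\in\N_0$,
\begin{equation}\label{eq:symbol}
|\partial_\lambda^j\varphi^{\mathrm d}(x,\lambda)|\le c_{j,n}(1+|x|)^{-n}(\lambda+3)^{-1-j},\qquad\lambda\ge-2.
\end{equation}
For $\lambda\ge-2\varepsilon^2$ this follows by integrating by parts in $\xi$. For $\lambda\le-\varepsilon^2$ it follows from the rapid decay of $\alpha$, because $\varphi^{\mathrm d}$ is an integral over $(x,\infty)$ if $x\ge0$ and over $(-\infty,x)$ if $x<0$.

Define $\Phi(x,\cdot)\coloneqq\varphi(x,L)\beta$. Differentiating $\varphi$ in $x$ amounts to differentiating $\alpha$, so each $\partial_x^j\varphi$ is bounded by $c_j(\lambda+3)^{-1}$. Thus $\Phi$ is a smooth and bounded function of $x$ with values in $D(L)$, and $(\Delta+F)\Phi=\alpha\beta$.

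To estimate $\Phi$ at large altitudes we use the method of \cite{CGT82}. The function $y(t)=\cos(t\sqrt{L+2})\beta$ solves $y_{tt}-y_{zz}+(2-F)y=0$. By the usual energy argument it vanishes for $z>d+|t|$. Let $p$ be continuous, and suppose that the even function $b(\tau)=p(\tau^2-2)$ and its Fourier transform are integrable. Then $p(L)\beta=\frac1{2\pi}\int_\R\hat b(t)y(t)\,\dd t$, whence
\begin{equation}\label{eq:finite_speed}
\|p(L)\beta\|_{L^2((d+Z,\infty))}\le\|\beta\|_{L^2}\int_{|t|\ge Z}|\hat b(t)|\,\dd t,\qquad Z>0.
\end{equation}
For $p=\varphi^{\mathrm d}(x,\cdot)$, \eqref{eq:symbol} shows that every derivative of $b$ is integrable, uniformly in $x$. Hence $|\hat b(t)|\le c_n(1+|t|)^{-n}$ for all $n$. For $p=\varphi^{\mathrm o}(x,\cdot)$ we have
\[b(\tau)=\sum_\pm b_\pm(\tau)e^{\pm ix\sqrt{2-\tau^2}},\qquad b_\pm\in C_c^\infty((-\sqrt2,\sqrt2)),\]
with $b_\pm$ independent of $x$. Choose $M\ge1$ such that $|\tau|/\sqrt{2-\tau^2}\le M/2$ on $\supp b_\pm$. For $|t|\ge M|x|$, the phases $\pm x\sqrt{2-\tau^2}-t\tau$ have first derivative at least $|t|/2$ in modulus, and higher derivatives $\mathcal O(|t|)$. Repeated integration by parts gives $|\hat b(t)|\le c_n(1+|t|)^{-n}$ for these $t$. Now take $Z=2MR$ in \eqref{eq:finite_speed}, and use \eqref{eq:symbol} once more for $x>0$. For every $n$ we obtain, as $R\to\infty$,
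\begin{equation}\label{eq:Phi_small}
\sup_{|x|\le2R}\|\Phi(x,\cdot)\|_{L^2((4MR,\infty))}+\sup_{x\ge R}\|\Phi(x,\cdot)\|_{L^2((0,\infty))}=\mathcal O(R^{-n}).
\end{equation}

Let $\omega\in C_c^\infty((-\frac53,\frac53))$ equal $1$ on $[-\frac43,\frac43]$, and put $\omega_R(x,z)=\omega(\frac xR)\omega(\frac z{3MR})$. Both $\omega_Ru$ and $\Phi$ are locally $H^2$ up to the boundary and vanish there. For large $R$, Green's identity gives
\[I\coloneqq\iint_{\R^2_+}u\,\alpha\beta\,\dd x\,\dd z=\iint_{\R^2_+}\Phi\,(2\nabla\omega_R\cdot\nabla u+u\Delta\omega_R)\,\dd x\,\dd z.\]
By \eqref{eq:interior}, $\nabla u$ is polynomially bounded. So by \eqref{eq:Phi_small} the parts of the last integral where $x\ge R$ or $z\ge4MR$ tend to zero. What remains lies in the rectangle $[-\frac53R,-\frac43R]\times[0,4MR]$, on which $\Phi$ has $L^2$ norm at most $cR^{1/2}$. Since $|\nabla\omega_R|+|\Delta\omega_R|\le c/R$, another application of \eqref{eq:interior} yields
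\begin{equation}\label{eq:I}
|I|\le cR^{-1/2}\|u\|_{L^2((-2R,-R)\times(0,5MR))}+o(1).
\end{equation}

If $\hat\alpha$ vanishes on $[-1,1]$, then $\varphi^{\mathrm o}(x,L)=0$ by \eqref{eq:normalization}. The remaining rectangle is then negligible as well, by \eqref{eq:symbol}, and $I=0$. As $\beta$ is arbitrary, this proves \ref{hom_a}.

If $u$ satisfies \eqref{cond:R}, then \eqref{eq:I} gives $I=0$ for all $\alpha$ and $\beta$ as above. Hence $\supp\hat u(\cdot,z)\subset\{0\}$, and $u(\cdot,z)$ is a polynomial for each $z$. Unless this polynomial is zero, $R^{-1}\int_{-2R}^{-R}u(x,z)^2\,\dd x$ has a limit in $(0,\infty]$. Fatou's lemma and \eqref{cond:R} now prove \ref{hom_b}.

For \ref{hom_c}, fix $z_1>0$ and $\chi\in C_c^\infty(\R)$, and let $\theta(z,\xi)$ solve
\[\theta''+(F-\xi^2)\theta=0,\qquad\theta(z_1)=0,\quad\theta'(z_1)=-1.\]
Constancy of the Wronskian gives $\theta(0,\xi)=v(z_1,-\xi^2)$. The function $\int e^{-ix\xi}\chi(\xi)\theta(z,\xi)\,\dd\xi$ solves \eqref{eq:PDE} and, together with its gradient, decays rapidly in $x$, uniformly for $0\le z\le z_1$. Green's identity for this function and $u$ on the strip $0<z<z_1$ states that
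\[\langle\hat u(\cdot,z_1),\chi\rangle=\langle T,\,v(z_1,-\xi^2)\chi\rangle,\]
where $T$ is the Fourier transform of $u_z(\cdot,0)$. By Sturm's comparison theorem, $v(z_0,-\xi^2)>0$ for all real $\xi$. The choice $z_1=z_0$ therefore gives $T=0$, and then $u(\cdot,z_1)\equiv0$ for all $z_1$.
\end{proof}

The last lemma is a uniqueness statement for Abel's interpolation problem, in which the $n$-th derivative of an entire function is prescribed at the $n$-th point of an arithmetic progression; see \cite[Ch.~9]{Boas54} for the classical theory. We prove the version that we need.

\begin{lemma}\label{lem:Abel}
Let $g(x)=\langle S,e^{ix\xi}\rangle$ be real for real $x$, where $S$ is a compactly supported distribution in $\xi\in\R$. Suppose that, for all sufficiently large $A$,
\begin{equation}\label{eq:Abel}
|g^{(n)}(-An)|\le c\,(2/A)^n,\qquad n\ge1.
\end{equation}
Then $g$ is a polynomial.
\end{lemma}

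\begin{proof}
Suppose not. The support of $S$ is symmetric because $g$ is real, so $\rho\coloneqq\max\supp S>0$ and $\supp S\subset[-\rho,\rho]$. Fix $A>2/\rho$ such that \eqref{eq:Abel} holds and $\cos(A\rho)\ne0$. With $\Psi(\xi)=i\xi e^{-iA\xi}$ we have $g^{(n)}(-An)=\langle S,\Psi^n\rangle$. The function
\[E(t)\coloneqq\sum_{n=0}^\infty t^{-n-1}g^{(n)}(-An)\]
is holomorphic for $|t|>2/A$. Since $|\Psi(\xi)|=|\xi|$ for real $\xi$, it equals $\langle S,(t-\Psi)^{-1}\rangle$ for $|t|>\rho$.

The entire function $D(\zeta,\xi)\coloneqq(\Psi(\zeta)-\Psi(\xi))/(\zeta-\xi)$ has no zero on $\{\rho\}\times[-\rho,\rho]$. Indeed, $|\Psi(\xi)|<|\Psi(\rho)|$ for $|\xi|<\rho$, while $\Psi(\rho)-\Psi(-\rho)=2i\rho\cos(A\rho)\ne0$ and $\Psi'(\rho)\ne0$. Logarithmic differentiation of $D$ gives, for real $\zeta>\rho$,
\[\left\langle S,\frac1{\zeta-\xi}\right\rangle=\Psi'(\zeta)E(\Psi(\zeta))-\left\langle S,\frac{D_\zeta(\zeta,\xi)}{D(\zeta,\xi)}\right\rangle.\]
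The right-hand side is holomorphic in a complex disc about $\rho$. By the identity theorem, the equality holds in this disc slit along $(-\infty,\rho]$. So the Cauchy transform of $S$ has no jump across the real axis near $\rho$. By the Sokhotski--Plemelj formula this jump is $-2\pi iS$, which contradicts $\rho\in\supp S$.
\end{proof}

We can now state the main result. We write $f_j\coloneqq\int_\R x^jf(x)\,\dd x$ whenever the integral converges absolutely, and $\tilde f(\mu)\coloneqq\int_\R e^{-\mu x}f(x)\,\dd x$, $\mu>0$, whenever $f$ vanishes near $-\infty$.

\begin{theorem}\label{thm:main}
Let $F\in L^\infty((0,\infty))$, and consider either of the following cases.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{caseI} $f=h'$ is bounded, $h\in C^1(\R)\cap L^1(\R)$, and $w$ is given by \eqref{eq:G}.
\item\label{caseII} $F$ satisfies \eqref{ass:B}, $f\in C(\R)\cap L^1(\R)$, and $w$ is given by \eqref{eq:K}.
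\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item\label{main_a} (Existence.) The function $w$ is a solution of \eqref{eq:BVP}. If $f$ is bounded, $w$ satisfies \eqref{cond:R}.
\item\label{main_b} (Stability.) With $c$ depending only on $F$,
\[\|w\|_{L^\infty(\R^2_+)}\le\|f\|_{L^\infty}+\begin{cases}11\,\|F\|_{L^\infty}\|h\|_{L^1}&\text{in case \ref{caseI}},\\c\,\|f\|_{L^1}&\text{in case \ref{caseII}}.\end{cases}\]
\item\label{main_c} (Monotonicity.) Let $f\not\equiv0$ vanish near $-\infty$, and suppose that $\tilde f$ does not change sign on some interval $(0,\mu_0)$. Then $w$ satisfies \eqref{cond:L}, with strict inequality, at every altitude $z>0$.
\item\label{main_d} (Upstream asymptotics.) In case \ref{caseII}, let $m\in\N_0$, $x^mf\in L^1(\R)$ and $x^{m+2}f\in L^1((-\infty,0))$, and fix $z>0$. If $f_j=0$ for all $j<m$, then, as $x\to-\infty$,
\begin{equation}\label{eq:one_term}
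w_x(x,z)=\frac{(m+1)f_m\,v(z,0)\sigma(0)}{x^{m+2}}+o(|x|^{-m-2}).
\end{equation}
If $m=1$ and $z^{1/2}(F-F_0)\in L^1$, then, whatever the value of $f_0$,
\begin{equation}\label{eq:two_terms}
w_x(x,z)=v(z,0)\sigma(0)\left(\frac{f_0}{x^2}+\frac{2f_1}{x^3}\right)+o(|x|^{-3}).
\end{equation}
\item\label{main_e} (Uniqueness.) For any $F\in L^\infty((0,\infty))$, two tempered solutions of \eqref{eq:BVP} with the same boundary values coincide if both satisfy \eqref{cond:R}. They also coincide if both satisfy \eqref{cond:L} at one common altitude $z_0>0$ with $z_0^2\|F\|_{L^\infty}<\pi^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item For bounded $f$, the function $w$ is thus the only tempered solution satisfying \eqref{cond:R}. In the situation of \ref{main_c}, conditions \eqref{cond:R} and \eqref{cond:L} select the same solution.
\item The sign condition in \ref{main_c} holds if $h\ge0$ in case \ref{caseI}, since then $\tilde f=\mu\tilde h\ge0$. It holds if $f$ has compact support, since then $\tilde f$ is entire. It also holds if some $f_m$ exists and is nonzero, since $\tilde f(\mu)\sim(-\mu)^mf_m/m!$ as $\mu\to0$ for the least such $m$. By Section~\ref{sec:const} it cannot be omitted.
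\item Case \ref{caseII} contains parts (a) and (b) of \cite[Thm.~5]{CW}, and \eqref{eq:two_terms} is the expansion in part (c) there. Our part \ref{main_c} covers all data for which monotonicity is obtained in \cite[Thm.~5 and Rem.~6]{CW}, and it has no exceptional altitudes.
\item By Section~\ref{sec:vNW}, the stability estimate of case \ref{caseII} is false for general bounded $F$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Convolutions are taken in $x$. In the two cases we have, respectively,
\[w=K_0\ast f+(G-\partial_xK_0)\ast h,\qquad w=K_0\ast f+(K-K_0)\ast f.\]
The Poisson integral $K_0\ast f$ is continuous up to the boundary, with boundary values $f$, and is bounded by $\|f\|_{L^\infty}$. By Lemma~\ref{lem:kernel} and dominated convergence, the second term is continuous on $\overline{\R^2_+}$ and vanishes for $z=0$. The same lemma and Fubini's theorem show that $w$ solves \eqref{eq:PDE} in the sense of distributions, so $w\in H^2_{\mathrm{loc}}(\R^2_+)$ is a solution. Undoing the normalization \eqref{eq:normalization} turns the first bound of Lemma~\ref{lem:kernel} into $|G-\partial_xK_0|\le11\|F\|_{L^\infty}$. This proves \ref{main_b} and the first half of \ref{main_a}.

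To verify \eqref{cond:R}, let $f$ be bounded. By \eqref{eq:P}, $P(\cdot,z)$ and $P_x(\cdot,z)$ decay exponentially, so $P_x\ast h=P\ast f$ in case \ref{caseI}. We may thus write $w=P\ast f+w_1+w_2$, where
\begin{align*}
w_1&=(G-P_x)\ast h,&w_2&=0&&\text{in case \ref{caseI}},\\
w_1&=(K-P-K^\flat)\ast f,&w_2&=K^\flat\ast f&&\text{in case \ref{caseII}},
\end{align*}
and $K^\flat\coloneqq\int_{-\delta}^\delta kv\sigma\,\dd\lambda$. We treat the three terms in turn.

First, by \eqref{eq:P}, Lemma~\ref{lem:spectral}\ref{spec_a} and a dyadic decomposition in $\sqrt{\lambda+2}\ge1$,
\[\|P(x,\cdot)\|_{L^2}^2=\int_\R\frac{e^{-2\sqrt{\lambda+2}|x|}}{4(\lambda+2)}\,\dd\eta\le ce^{-|x|}\sum_{j\ge0}2^je^{-2^j|x|}\le\frac{ce^{-|x|}}{|x|}.\]
Hence $P\in L^1(\R;L^2((0,\infty)))$. In this space $P$ can be approximated by finite sums of products $\alpha(x)\beta(z)$ with $\alpha\in C_c^\infty(\R)$ and $\beta\in L^2$. In both cases $(\alpha\ast f)(x)\to0$ as $x\to-\infty$; in case \ref{caseI} this is because $\alpha\ast f=\alpha'\ast h$. Since $f$ is bounded, it follows that $\|(P\ast f)(x,\cdot)\|_{L^2}\to0$ as $x\to-\infty$.

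Second, the kernel in $w_1$ is the image under $\U^{-1}$ of $r_x(x,\cdot)$ or of $r(x,\cdot)-1_{[-\delta,\delta]}k(x,\cdot)$. By \eqref{eq:r} these functions are bounded by $c(\lambda+2)^{-1}\in L^2(\eta)$, and they tend to zero for every $\lambda$ as $x\to-\infty$. Dominated convergence and Minkowski's inequality give $\|w_1(x,\cdot)\|_{L^2}\to0$. So $P\ast f$ and $w_1$ satisfy \eqref{cond:R}.

Third,
\begin{align*}
K^\flat(x,z)={}&\int_0^{\sqrt\delta}e^{-\mu|x|}v(z,\mu^2)\sigma(\mu^2)\,\dd\mu\\
&-2\cdot1_{x>0}\int_0^{\sqrt\delta}\sin(\mu x)v(z,-\mu^2)\sigma(-\mu^2)\,\dd\mu.
\end{align*}
Uniformly in $z$, the first integral is bounded by $c/(1+|x|)$, and the second is bounded in $L^2(\R)$ by Plancherel's theorem. Therefore $\vartheta(y)\coloneqq\sup_z\|K^\flat(\cdot,z)\|_{L^2((-\infty,y))}$ is bounded and tends to zero as $y\to-\infty$. Consequently
\[\frac1R\int_{-2R}^{-R}\int_0^{MR}w_2^2\,\dd z\,\dd x\le M\left(\int_\R\vartheta(-R-x')|f(x')|\,\dd x'\right)^2\to0,\]
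which completes the proof of \ref{main_a}.

For \ref{main_c}, a translation allows us to assume that $f$, and in case \ref{caseI} also $h$, vanishes on $(-\infty,0]$. Fix $z>0$. For $x<0$ only $\lambda>0$ contributes to \eqref{eq:K} and \eqref{eq:G}, and in both cases
\begin{equation}\label{eq:Laplace}
w(x,z)=\int_{(0,\infty)}e^{\mu x}\,\dd\nu(\mu),\qquad\dd\nu=q\,\dd\eta_+,\quad q(\mu)\coloneqq\frac{\tilde f(\mu)v(z,\mu^2)}{2\mu}.
\end{equation}
Here $\eta_+$ is the image of $\eta|_{(0,\infty)}$ under $\lambda\mapsto\sqrt\lambda$. The integral converges absolutely for all $x<0$, since $\tilde f/\mu=\tilde h$ is bounded in case \ref{caseI} and $\tilde f$ is bounded in case \ref{caseII}. In particular $w(x,z)\to0$ as $x\to-\infty$.

The entire function $v(z,\cdot)$ is positive on $(-\infty,-1]$, and $\tilde f\not\equiv0$. So $q$ is real analytic on $(0,\infty)$ with isolated zeros, and $\nu\ne0$ by Lemma~\ref{lem:spectral}\ref{spec_b}. Let $\mu_*\coloneqq\inf\supp\nu\ge0$. There are $s\in\{\pm1\}$ and $\mu_3>\mu_*$ such that $sq\ge0$ on $[\mu_*,\mu_3)\setminus\{0\}$. For $\mu_*>0$ this follows from the analyticity of $q$. For $\mu_*=0$ it follows from the hypothesis on $\tilde f$ and the analyticity of $v(z,\cdot)$ at $0$. As $\eta_+$ is positive, $s\nu$ is a nonzero positive measure on $(0,\mu_3)$. Choose $0<\mu_1<\mu_2<\mu_3$ with $\nu_0\coloneqq s\nu([\mu_1,\mu_2])>0$.

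If $x\le-1-n/\mu_3$, then $\mu^ne^{\mu(x+1)}$ decreases on $[\mu_3,\infty)$. For such $x$,
\begin{equation}\label{eq:lower}
\begin{aligned}
s\,\partial_x^nw(x,z)\ge{}&\int_{(0,\mu_1)}\mu^ne^{\mu x}s\,\dd\nu\\
&+\left[\nu_0\mu_1^ne^{\mu_2x}-\mu_3^ne^{\mu_3(x+1)}\int_{(0,\infty)}e^{-\mu}\,\dd|\nu|\right].
\end{aligned}
\end{equation}
The first term is nonnegative. The bracket is positive as soon as
\[(\mu_3-\mu_2)|x|>n\log(\mu_3/\mu_1)+c,\]
with $c$ independent of $n$. Both restrictions on $x$ are met for $x\le-Cn$, $n\ge1$, if $C$ is large. This proves \ref{main_c}.

For \ref{main_d}, fix $z>0$ and put $\varkappa\coloneqq v(z,0)\sigma(0)$. By Lemma~\ref{lem:spectral}\ref{spec_c} and \eqref{eq:tail} we have, for every $j$ and as $x\to-\infty$,
\begin{equation}\label{eq:K_upstream}
\partial_x^jK(x,z)=\int_0^{\sqrt\delta}\mu^je^{\mu x}v(z,\mu^2)\sigma(\mu^2)\,\dd\mu+\mathcal O(e^{\sqrt\delta x})=\frac{j!\,\varkappa+o(1)}{|x|^{j+1}}.
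\end{equation}
By Lemma~\ref{lem:kernel}, $K(\cdot,z)$ is Lipschitz, so $w_x(x,z)=\int_\R K_x(x-x',z)f(x')\,\dd x'$. The region $x'<x/2$ contributes $o(|x|^{-m-2})$, by the moment condition on $(-\infty,0)$. For $x'\ge x/2$, Taylor's formula gives
\[K_x(x-x',z)=\sum_{j<m}\frac{(-x')^j}{j!}\partial_x^{j+1}K(x,z)+\frac{(-x')^m}{m!}\partial_x^{m+1}K(y,z)\]
with $y$ between $x$ and $x-x'$, so that $y\le x/2$. By \eqref{eq:K_upstream}, $|x|^{m+2}\partial_x^{m+1}K(y,z)$ is bounded, and it tends to $(m+1)!\,\varkappa$ for fixed $x'$. Moreover, $\int_{x/2}^\infty(x')^jf(x')\,\dd x'=f_j+o(|x|^{j-m-2})$. Dominated convergence therefore yields
\[w_x(x,z)=\sum_{j<m}\frac{(-1)^jf_j}{j!}\partial_x^{j+1}K(x,z)+\frac{(m+1)f_m\varkappa}{x^{m+2}}+o(|x|^{-m-2}),\]
which implies \eqref{eq:one_term}. If $z^{1/2}(F-F_0)\in L^1$, then $v(z,\mu^2)\sigma(\mu^2)=\varkappa+o(\mu)$ by Lemma~\ref{lem:spectral}\ref{spec_d}. The integral in \eqref{eq:K_upstream} then gives $K_x(x,z)=\varkappa x^{-2}+o(|x|^{-3})$, and \eqref{eq:two_terms} follows.

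Finally, for \ref{main_e}, let $u$ be the difference of the two solutions. If both satisfy \eqref{cond:R}, so does $u$, and Lemma~\ref{lem:homogeneous}\ref{hom_b} applies. Suppose instead that both satisfy \eqref{cond:L} at $z_0$; after rescaling we may assume \eqref{eq:normalization} and $z_0<\pi$. Let $g$ be the restriction of either solution to $z=z_0$, multiplied by its sign $s$. For $n\ge1$, the functions $g,g',\dots,g^{(n+1)}$ are nonnegative on $(-\infty,-2Cn]$. As in Bernstein's argument, Taylor's formula about $-An$ gives, for $A\ge4C$,
\[g(-C)\ge g(-2Cn)\ge\frac{(An/2)^n}{n!}\,g^{(n)}(-An)\ge(A/2)^ng^{(n)}(-An)\ge0.\]
Hence $u(\cdot,z_0)$ satisfies \eqref{eq:Abel}. By Lemma~\ref{lem:homogeneous}\ref{hom_a} and Lemma~\ref{lem:Abel} it is a polynomial. It tends to zero at $-\infty$, so it vanishes, and Lemma~\ref{lem:homogeneous}\ref{hom_c} gives $u\equiv0$.
\end{proof}

We close by showing that no higher power of $n$ can be allowed in \eqref{cond:L}. In particular, monotonicity far upstream at every altitude does not determine a bounded solution, even in combination with \eqref{eq:two_terms}.

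\begin{proposition}\label{prop:sharp}
In case \ref{caseII}, let $f$ be bounded and vanish near $-\infty$, and let some $f_m$ exist and be nonzero. For each $\gamma>1$ there is an infinite-dimensional space of bounded solutions $u$ with zero boundary values and with the following property. For every $z>0$, $u(\cdot,z)$ is a Schwartz function, and there are $s\in\{\pm1\}$ and $C>0$ such that
\[s\,\partial_x^n(w+u)(x,z)>0\qquad\text{for all }n\ge1\text{ and }x\le-Cn^\gamma.\]
\end{proposition}

\begin{proof}
Fix $\gamma'\in(1,\gamma)$. Let $a$ be a real function of Gevrey class $\gamma'$, that is, $|a^{(j)}|\le c^{j+1}j!^{\gamma'}$ for all $j$, with compact support in $(0,\min\{\sqrt\delta,\frac12\})$. Such functions form an infinite-dimensional space. By Lemma~\ref{lem:spectral}\ref{spec_c},
\[u(x,z)\coloneqq\int_0^\infty a(\xi)\cos(x\xi)v(z,-\xi^2)\,\dd\xi\]
is a bounded solution with zero boundary values, and $a$ can be recovered from $u_z(\cdot,0)$.

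Fix $z>0$. The entire functions $\xi^nv(z,-\xi^2)$ are bounded on the unit disc uniformly in $n$. By Cauchy's estimates and the Leibniz rule, their products with $a$ satisfy the Gevrey bounds with a constant independent of $n$. Integrating by parts $j$ times and optimizing in $j$, we get
\[|\partial_x^nu(x,z)|\le c\exp\bigl(-|x|^{1/\gamma'}/c\bigr),\qquad n\ge0.\]
On the other hand, the measure in \eqref{eq:Laplace} has density $\tilde f(\mu)v(z,\mu^2)\sigma(\mu^2)$ near $0$, and each factor vanishes at $0$ to at most finite order. So $s\,\dd\nu\ge c\mu^l\,\dd\mu$ near $0$ for some $l\in\N_0$. For large $C$ and $x\le-Cn$, \eqref{eq:lower} gives
\[s\,\partial_x^nw(x,z)\ge c\int_0^{1/|x|}\mu^{n+l}\,\dd\mu\ge c\,(2|x|)^{-n-l-1}.\]
If $x\le-Cn^\gamma$, then $n\le|x|^{1/\gamma}$, and for large $C$ this lower bound exceeds the upper bound for $|\partial_x^nu|$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:spectral}}\label{appx:proof}

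\begin{proof}
Norms without a subscript are $L^2$ norms. For \ref{spec_a}, let $a\in L^2(\eta)$ be real and supported in $[-1,t]$, and put $\phi=\U^{-1}a\in D(L)$. Then $\|\phi\|=\|a\|$ and
\[\|\phi''\|\le\|L\phi\|+\|F\phi\|\le2t\|a\|,\qquad\|\phi'\|^2\le\|\phi\|\|\phi''\|\le2t\|a\|^2.\]
Therefore
\begin{align*}
\phi(z)^2&\le2\|\phi\|\|\phi'\|\le2\sqrt2\,t^{1/2}\|a\|^2,\\
\phi'(0)^2&\le2\|\phi'\|\|\phi''\|\le4\sqrt2\,t^{3/2}\|a\|^2.
\end{align*}
For $a=1_{[-1,t]}v(z,\cdot)$ we have $\phi(z)=\|a\|^2$, and for $a=1_{[-1,t]}$ we have $\phi'(0)=\|a\|^2$. Hence
\[\int_{[-1,t]}v(z,\lambda)^2\,\dd\eta\le2\sqrt2\,t^{1/2},\qquad\eta([-1,t])\le4\sqrt2\,t^{3/2},\]
and the Cauchy--Schwarz inequality completes the proof of \ref{spec_a}.

For \ref{spec_b}, take a normalized, weakly null sequence $\phi_n\in C_c^\infty((0,\infty))$ with $\|\phi_n''+3\phi_n\|\to0$. Then $\limsup\|(L-3)\phi_n\|\le1$. If $\supp\eta\cap[1,5]$ were finite, the spectral projection of $L$ for $[1,5]$ would have finite rank. This would force $\liminf\|(L-3)\phi_n\|\ge2$, a contradiction.

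For \ref{spec_c}, we modify $F_1$ and $F_2$ on a bounded interval so that $F_2\ge3F_0/4$ everywhere. Let $|\lambda|\le F_0/2$ and let $y\not\equiv0$ be a real solution of $y''+(F+\lambda)y=0$. The energy $e_y\coloneqq y'^2+(F_2+\lambda)y^2$ is comparable to $y'^2+y^2$, and
\begin{equation}\label{eq:energy}
e_y'=F_2'y^2-2F_1yy',\qquad\text{so that}\qquad|(\log e_y)'|\le c(|F_1|+|F_2'|).
\end{equation}
Hence $|y|+|y'|\le c(|y(0)|+|y'(0)|)$, uniformly in $z$ and $\lambda$. Moreover, as $z\to\infty$, $e_v(z,\lambda)$ converges uniformly in $\lambda$ to a continuous positive function $e_\infty(\lambda)$.

For $Z\ge1$, let $L_Z$ be the operator obtained by replacing $F$ with $F_0$ on $(Z,\infty)$. By the classical formula for integrable potentials (\cite[Ch.~V]{Titchmarsh46}; see also \cite[(5.1)]{CW}), its spectral measure $\eta_Z$ is absolutely continuous on $(-F_0,\infty)$, with density
\[\frac{\sqrt{F_0+\lambda}}{\pi\bigl(v'(Z,\lambda)^2+(F_0+\lambda)v(Z,\lambda)^2\bigr)}.\]
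As $Z\to\infty$, this converges uniformly for $|\lambda|\le F_0/2$ to
\[\sigma(\lambda)\coloneqq\frac{\sqrt{F_0+\lambda}}{\pi e_\infty(\lambda)}.\]
Also $L_Z\phi\to L\phi$ for all $\phi$ in the common domain, so $L_Z\to L$ in the strong resolvent sense. Consequently $\chi(L_Z)\to\chi(L)$ strongly for $\chi\in C_c((-F_0/2,F_0/2))$. The function $\beta=1_{[0,1]}$ has the same transform for $L_Z$ as for $L$, and thus
\[\int\chi\,(\U\beta)^2\,\dd\eta=\lim_{Z\to\infty}\int\chi\,(\U\beta)^2\,\dd\eta_Z=\int\chi\,(\U\beta)^2\sigma\,\dd\lambda.\]
Since $F_0\le1$, Sturm's comparison theorem shows that $\U\beta>0$ on $\supp\chi$. This proves \ref{spec_c} with $\delta=F_0/4$.

For \ref{spec_d} we may take $F_2\equiv F_0$. Then \eqref{eq:energy} gives
\[e_\infty(\lambda)=1-2\int_0^\infty(F(z)-F_0)\,v(z,\lambda)v'(z,\lambda)\,\dd z.\]
Variation of constants and the uniform bound on solutions give $|\partial_\lambda v|+|\partial_\lambda v'|\le cz$ for $|\lambda|\le\delta$. Therefore
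\[\frac{|e_\infty(\lambda)-e_\infty(0)|}{|\lambda|^{1/2}}\le c\int_0^\infty z^{1/2}|F(z)-F_0|\min\bigl\{(|\lambda|z)^{1/2},(|\lambda|z)^{-1/2}\bigr\}\,\dd z.\]
The right-hand side tends to zero as $\lambda\to0$ by dominated convergence, and \ref{spec_d} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgmonHormander76}
S.~Agmon and L.~H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

\bibitem{AlHumaikaniEtAl25}
S.~Al~Humaikani, A.-S. Bonnet-Ben~Dhia, S.~Fliss, and C.~Hazard, \emph{A Rellich-type theorem for the Helmholtz equation in a junction of stratified media}, arXiv:2504.17345 (2025).

\bibitem{Boas54}
R.~P. Boas, \emph{Entire functions}, Academic Press, New York, 1954.

\bibitem{BonnetEtAl09}
A.-S. Bonnet-Ben~Dhia, G.~Dakhia, C.~Hazard, and L.~Chorfi, \emph{Diffraction by a defect in an open waveguide: a mathematical analysis based on a modal radiation condition}, SIAM J. Appl. Math. \textbf{70} (2009), 677--693.

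\bibitem{CGT82}
J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{Ciraolo09}
G.~Ciraolo, \emph{A radiation condition for the 2-D Helmholtz equation in stratified media}, arXiv:0909.1662 (2009).

\bibitem{CW}
A.~Constantin and J.~Weber, \emph{On the propagation of mountain waves: Linear theory}, arXiv:2509.26125 (2025).

\bibitem{Lyra43}
G.~Lyra, \emph{Theorie der station\"aren Leewellenstr\"omung in freier Atmosph\"are}, Z. Angew. Math. Mech. \textbf{23} (1943), 1--28.

\bibitem{Miles68}
J.~W. Miles, \emph{Lee waves in a stratified flow. Part 2. Semi-circular obstacle}, J. Fluid Mech. \textbf{33} (1968), 803--814.

\bibitem{MilesHuppert69}
J.~W. Miles and H.~E. Huppert, \emph{Lee waves in a stratified flow. Part 4. Perturbation approximations}, J. Fluid Mech. \textbf{35} (1969), 497--525.

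\bibitem{Scorer49}
R.~S. Scorer, \emph{Theory of waves in the lee of mountains}, Quart. J. Roy. Meteorol. Soc. \textbf{75} (1949), 41--56.

\bibitem{Smith79}
R.~B. Smith, \emph{The influence of mountains on the atmosphere}, Adv. Geophys. \textbf{21} (1979), 87--230.

\bibitem{Teschl14}
G.~Teschl, \emph{Mathematical methods in quantum mechanics}, 2nd ed., American Mathematical Society, Providence, RI, 2014.

\bibitem{Titchmarsh46}
E.~C. Titchmarsh, \emph{Eigenfunction expansions associated with second-order differential equations}, Clarendon Press, Oxford, 1946.

\bibitem{vonNeumannWigner29}
J.~von Neumann and E.~Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929), 465--467.

\bibitem{Weidmann67}
J.~Weidmann, \emph{Zur Spektraltheorie von Sturm-Liouville-Operatoren}, Math. Z. \textbf{98} (1967), 268--302.

\bibitem{Widder41}
D.~V. Widder, \emph{The Laplace transform}, Princeton University Press, Princeton, NJ, 1941.

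\end{thebibliography}

\end{document}
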